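\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=32mm,vmargin=27mm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\Rh}{\widehat{R}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{d}

\begin{document}

\title[Open subgroups by counting along galleries]
{Open subgroups of Kac--Moody groups by counting along galleries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Marquis proved that an open subgroup of a complete Kac--Moody group over a finite field has finite index in a parabolic subgroup, and that this happens for only finitely many parabolic subgroups. We give a short proof, based on an index computation along a minimal gallery and on a commutator argument. It uses neither parabolic closures nor root groups, and it applies to every Weyl-transitive group of automorphisms of a thick locally finite building of finite rank.
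\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the classification of the open subgroups of a complete Kac--Moody group over a finite field. Such a group is locally compact and has a BN-pair in which $B$ is compact and open. Its parabolic subgroups are therefore open, and so are their closed subgroups of finite index. For simple algebraic groups over local fields, a theorem of Tits and Prasad \cite{Prasad} says that the proper open subgroups are compact. Its Kac--Moody counterpart is the following result of P.-E.~Caprace and T.~Marquis \cite{CM}.

\begin{thmintro}[Caprace--Marquis]\label{thm:KM}
Let $O$ be an open subgroup of a complete Kac--Moody group $G$ over a finite field. Then the set of parabolic subgroups of $G$ in which $O$ is contained with finite index is non-empty and finite.
\end{thmintro}

The proof in \cite{CM} first develops a theory of parabolic closures of products in Coxeter groups. This rests on work of Krammer \cite{Krammer} and on a study of grids of walls in the Davis complex. The theory is then applied to the stabilisers in $O$ of the various apartments, with the help of root groups. De~Medts and Silva \cite{DMS} adapted that strategy to the full automorphism groups of right-angled buildings. More recently, Caprace and Thom \cite[Corollary~G]{CT} used unitary representations and property~(T) to obtain a partial result for closed Weyl-transitive groups: under certain conditions on the type and the thickness, a non-compact open subgroup contains a finite index subgroup of a non-spherical parabolic subgroup.

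Our purpose is to give a direct proof of Theorem~\ref{thm:KM}. Recall that a type-preserving action on a building is \textbf{Weyl-transitive} if it is transitive on the pairs of chambers at any given Weyl distance. This is the only feature of the action that we need.

\begin{thmintro}\label{thm:main}
Let a group $G$ act Weyl-transitively on a thick locally finite building of finite rank. Let $O\leq G$ contain a finite index subgroup of a chamber stabiliser. Then $O$ has finite index in the stabiliser of some residue. Furthermore, $O$ stabilises only finitely many residues.
\end{thmintro}

Theorem~\ref{thm:KM} is a special case. Indeed, a group with a BN-pair acts Weyl-transitively on the thick building $G/B$, and the residue stabilisers are the parabolic subgroups. If $B$ is compact and open, then the building is locally finite and every open subgroup meets $B$ with finite index. The sharper form of Theorem~\ref{thm:KM} given in \cite[Theorem~3.3]{CM}, which involves Levi factors and unipotent radicals, is recovered in Theorem~\ref{thm:KMrefined}.

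As far as we know, Theorem~\ref{thm:main} is new in this generality. It shows that the conditions on the type and the thickness in \cite[Corollary~G]{CT} can be dropped. It also extends a corollary from \cite{CM}. A locally compact group is called \textbf{Noetherian} if its ascending chains of open subgroups are eventually constant.

\begin{corintro}\label{cor:noeth}
A locally compact group acting Weyl-transitively, with compact open chamber stabilisers, on a thick building of finite rank is Noetherian.
\end{corintro}

The starting point of the proof is that a minimal gallery joining two chambers of an $O$-orbit crosses only a bounded number of panels on which $O$ fails to be transitive (Lemma~\ref{lem:count}). This directly produces infinite residues on which $O$ is transitive, which is the task that parabolic closures perform in \cite{CM}. A maximal such residue then determines the parabolic subgroup. The one fact about Coxeter groups that we have to establish is the following; the terminology is recalled in Section~\ref{sec:Cox}.

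\begin{propintro}\label{prop:Cox}
Let $(W,S)$ be a Coxeter system of finite rank, let $J\subseteq S$ be essential and let $w\in W$ be $(J\cup J^\perp)$-reduced. Then there is $u\in W_J$ such that $\ell(w\inv uw)=2\ell(w)+\ell(u)$.
\end{propintro}

Apart from basic properties of root systems and buildings, the proof of Theorem~\ref{thm:main} quotes two classical results: B.~H.~Neumann's covering lemma and the fixed point theorem for buildings.

Several ideas are borrowed. From \cite{CM} we take the use of a maximal essential type $J$ and of the residue of type $J\cup J^\perp$, the idea of examining a wall between two residues, and the final appeal to the fixed point theorem. Lemma~\ref{lem:orbit} is a linear form of \cite[Lemmas~2.19 and~2.20]{CM}, and is close to results of Deodhar \cite{Deodhar}; we prove it by the usual Perron--Frobenius argument (compare \cite[Chapter~4]{Kac}). Lemma~\ref{lem:comm} is modelled on Tits' treatment of normal subgroups of groups with a BN-pair \cite[Ch.~IV, \S2.7]{Bourbaki}. The remark that long reduced words have non-spherical support, which we use in \S\ref{sec:end}, is also exploited in \cite{CT}. Numbered references to \cite{CM} follow its arXiv version.

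\section{Roots and essential subsets in Coxeter groups}\label{sec:Cox}

Fix a Coxeter system $(W,S)$ with $S$ finite, and write $\ell$ for its length function. Let $J\subseteq S$. It is \textbf{spherical} if $W_J=\langle J\rangle$ is finite, and \textbf{essential} if none of its irreducible components is spherical. In particular $\varnothing$ is essential. We write $J^\perp$ for the set of elements of $S\setminus J$ that commute with all of $J$. An element $w$ is \textbf{$J$-reduced} if $\ell(sw)>\ell(w)$ for all $s\in J$. In that case $\ell(uw)=\ell(u)+\ell(w)$ for all $u\in W_J$.

We use the geometric representation of $W$ (see \cite[Chapters~5 and~6]{Humphreys}). It has a basis $(\alpha_s)_{s\in S}$ and an invariant symmetric form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, and $s$ acts by $v\mapsto v-2(v,\alpha_s)\alpha_s$. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system and let $V_J$ be the span of $\{\alpha_s\mid s\in J\}$. The form is positive definite on $V_J$ if and only if $J$ is spherical. The set $\Phi_J=\Phi\cap V_J$ equals $W_J\{\alpha_s\mid s\in J\}$, so that $\Phi_{J\cup J^\perp}=\Phi_J\cup\Phi_{J^\perp}$.

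Put $\Inv(w)=\{\beta\in\Phi^+\mid w\inv\beta\notin\Phi^+\}$. Then $\ell(x\inv y)$ is the size of the symmetric difference of $\Inv(x)$ and $\Inv(y)$. The set $\Inv(w)$ is contained in $\Phi_J$ if $w\in W_J$, and is disjoint from $\Phi_J$ if $w$ is $J$-reduced.

\subsection{Orbits of roots}

\begin{lemma}\label{lem:PF}
Let $I\subseteq S$ be irreducible and non-spherical. Let $v=\sum_{s\in I}v_s\alpha_s$ satisfy $v_s\geq0$ and $(v,\alpha_s)\geq0$ for all $s\in I$. Then $(v,\alpha_s)=0$ for all $s\in I$.
\end{lemma}

\begin{proof}
We may assume $v\neq0$. Then all $v_s$ are positive, since a vertex $s$ with $v_s=0$ joined to a vertex $t$ with $v_t>0$ would give $(v,\alpha_s)<0$. So any $x\in V_I$ can be written $x=\sum x_sv_s\alpha_s$, and
\[
(x,x)=\sum_{s\in I}v_s(v,\alpha_s)\,x_s^2-\sum_{\{s,t\}\subseteq I}v_sv_t(\alpha_s,\alpha_t)(x_s-x_t)^2 .
\]
Every term contributes non-negatively. As $I$ is connected, the second sum vanishes only if all $x_s$ are equal. If some $(v,\alpha_s)$ were positive, the form would thus be positive definite on $V_I$, and $I$ would be spherical.
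\end{proof}

\begin{lemma}\label{lem:orbit}
If $J$ is essential, every root outside $\Phi_{J^\perp}$ has an infinite $W_J$-orbit.
\end{lemma}

\begin{proof}
Let $\beta$ be a root with finite $W_J$-orbit; we show that $\beta\in\Phi_{J^\perp}$. Since $\Phi_{J^\perp}$ is invariant under $W_J$ and under change of sign, we may assume that $\beta$ is positive and has the largest sum of coordinates in its orbit. Then $(\beta,\alpha_s)\geq0$ for all $s\in J$.

Let $I$ be a component of $J$, and write $\beta=v+v'$ with $v\in V_I$ and $v'\in V_{S\setminus I}$. For $s\in I$ we have $(v',\alpha_s)\leq0\leq(\beta,\alpha_s)$, so $(v,\alpha_s)\geq0$. Lemma~\ref{lem:PF} gives $(v,\alpha_s)=0$, whence $(v',\alpha_s)=(\beta,\alpha_s)=0$. It follows that $v'\in V_{I^\perp}$, and so $\beta\in\Phi_I\cup\Phi_{I^\perp}$. Now $\beta$ is orthogonal to $V_I$ and $(\beta,\beta)=1$, so $\beta\in\Phi_{I^\perp}$. This holds for every component $I$, as required.
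\end{proof}

\subsection{Proof of Proposition~\ref{prop:Cox}}

The finite set $\Inv(w)$ is disjoint from $\Phi_{J\cup J^\perp}$. By Lemma~\ref{lem:orbit}, for $\beta,\gamma\in\Inv(w)$ the set $\{u\in W_J\mid u\beta=\gamma\}$ is empty or a coset of a subgroup of infinite index. Neumann's lemma \cite[\S4]{Neumann} states that no group is a finite union of cosets of subgroups of infinite index. Hence there is $u\in W_J$ with $u\Inv(w)\cap\Inv(w)=\varnothing$. The set $\Inv(uw)$ lies in $\Inv(u)\cup u\Inv(w)$, and $\Inv(u)\subseteq\Phi_J$. So $\Inv(uw)$ is disjoint from $\Inv(w)$, and
\[
\ell(w\inv uw)=\ell(w)+\ell(uw)=2\ell(w)+\ell(u).\eqno\qed
\]

\section{Open and parabolic subgroups of Weyl-transitive groups}

From now on $G$ acts Weyl-transitively on a thick locally finite building $\Delta$ of type $(W,S)$. We view $\Delta$ as a set of chambers, with Weyl distance $\delta$ and gallery distance $\dist=\ell\circ\delta$. We write $G_X$ for the stabiliser of a chamber or residue $X$, and $R_J(c)$ for the $J$-residue of a chamber $c$. The group $G_R$ is transitive on the residue $R$, and $G_c$ is transitive on each sphere
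\[
\Delta_w(c)=\{x\in\Delta\mid\delta(c,x)=w\}.
\]
We need the following standard facts. For the first two, see \cite[Chapter~5]{AB}.

\begin{enumerate}[(B1)]
\item If $\delta(x,y)=v$, $\delta(y,z)=w$ and $\ell(vw)=\ell(v)+\ell(w)$, then $\delta(x,z)=vw$, and $y$ is determined by $x,z,v,w$. Consequently $G_x\cap G_z$ fixes $y$, and $G_x\cap G_y$ is transitive on $\Delta_w(y)$.
\item A residue contains a unique chamber nearest to a given chamber. By thickness, $|\Delta_w(c)|\geq2^{\ell(w)}$.
\item A residue of type $J\cup J^\perp$ is the direct product of a $J$-residue and a $J^\perp$-residue \cite[Theorem~3.10]{Ronan}. Thus its $J$-residues are the chambers of a locally finite building of type $J^\perp$, and each of them meets each of its $J^\perp$-residues.
\item A type-preserving group of automorphisms of a building that has a finite orbit of chambers stabilises a residue of spherical type \cite[Corollary~12.67]{AB}.
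\end{enumerate}

For $H\leq G$ and $c\in\Delta$, put $n_H(c)=[G_c:H\cap G_c]$. Balls are finite, so chamber stabilisers are commensurable. Hence $n_H$ is finite everywhere as soon as it is finite somewhere. A set of chambers is called \textbf{$H$-homogeneous} if it lies in a single $H$-orbit. Since panels have at least three chambers, we have:

\begin{enumerate}[(B5)]
\item[(B5)] If $c\neq c'$ belong to a panel $\sigma$, and both $\sigma\setminus\{c\}$ and $\sigma\setminus\{c'\}$ are $H$-homogeneous, then so is $\sigma$.
\end{enumerate}

\subsection{On homogeneous panels along a gallery}

\begin{lemma}\label{lem:count}
Let $H\leq G$ be such that $n_H$ is finite. A minimal gallery from $x$ to $y$ crosses fewer than $n_H(x)+n_H(y)$ panels that are not $H$-homogeneous.
\end{lemma}

\begin{proof}
Let $x=c_0,\dots,c_k=y$ be the gallery, and let $\sigma_i$ be the panel containing $c_{i-1}$ and $c_i$. Put $G_i=G_x\cap G_{c_i}$, $H_i=H\cap G_i$ and $n_i=[G_i:H_i]$. By (B1), the group $G_{i-1}$ is transitive on $\sigma_i\setminus\{c_{i-1}\}$, and the stabiliser of $c_i$ in it is $G_i$. Computing $[G_{i-1}:H_i]$ in two ways gives
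\[
n_{i-1}\cdot|H_{i-1}c_i|=|\sigma_i\setminus\{c_{i-1}\}|\cdot n_i .
\]
Thus $n_i\leq n_{i-1}$, and equality forces $\sigma_i\setminus\{c_{i-1}\}$ to be $H$-homogeneous. As $n_0=n_H(x)$, equality fails for fewer than $n_H(x)$ indices. Reversing the gallery, we see that $\sigma_i\setminus\{c_i\}$ is $H$-homogeneous with fewer than $n_H(y)$ exceptions. Now apply (B5).
\end{proof}

\subsection{On finite index subgroups of parabolic subgroups}

\begin{lemma}\label{lem:comm}
Let $M\leq G$ be normalised by $G_c$, let $m\in M$ and put $u=\delta(c,mc)$. If $\ell(w\inv uw)=2\ell(w)+\ell(u)$, then $\Delta_w(c)$ is $M$-homogeneous.
\end{lemma}

\begin{proof}
Take $z\in\Delta_w(c)$. By (B1) we have $\delta(z,mc)=w\inv u$, and the group $D=G_z\cap G_{mc}$ fixes $c$ and is transitive on $\Delta_w(mc)$. This sphere contains $mz$. For $h\in D$ we have $hmz=(hmh\inv)z\in Mz$. Therefore $m\Delta_w(c)=\Delta_w(mc)\subseteq Mz$, and so $\Delta_w(c)\subseteq Mz$.
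\end{proof}

\begin{prop}\label{prop:hom}
Let $R$ be a residue of essential type $J$, and let $H\leq G$ meet $G_R$ in a finite index subgroup of $G_R$. Then $R$ is $H$-homogeneous. So is $\Delta_w(c)$, for all $c\in R$ and all $(J\cup J^\perp)$-reduced $w$.
\end{prop}

\begin{proof}
Let $M\leq H$ be a normal subgroup of finite index in $G_R$. By normality, $n_M$ is constant on $R$, and it is finite. Also by normality, if one $s$-panel of $R$ is $M$-homogeneous then all of them are. Let $I$ be the set of $s\in J$ for which this is the case.

Each component of $J$ carries arbitrarily long reduced words, so it meets $I$ by Lemma~\ref{lem:count}. Suppose that $s\in I$ and $t\in J$ do not commute. Then $\ell(tst)=3$, so Lemma~\ref{lem:comm} with $u=s$ and $w=t$ shows that $\Delta_t(c)$ is $M$-homogeneous for all $c\in R$. Hence $t\in I$ by (B5). We conclude that $I=J$, and thus $R$ is $M$-homogeneous.

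In particular every $u\in W_J$ is of the form $\delta(c,mc)$ with $m\in M$. The second assertion now follows from Proposition~\ref{prop:Cox} and Lemma~\ref{lem:comm}.
\end{proof}

\subsection{A precise form of Theorem~\ref{thm:main}}

Fix a subgroup $O\leq G$ as in Theorem~\ref{thm:main}, so that $n=n_O$ is finite. From now on, \emph{homogeneous} means $O$-homogeneous. Among the homogeneous residues of essential type, choose one, say $R$, whose type $J$ is maximal under inclusion. Such residues exist, because a single chamber is one. Put $K=J\cup J^\perp$, and let $\Rh$ be the $K$-residue containing $R$.

\begin{thm}\label{thm:precise}
There are a spherical subset $J'\subseteq J^\perp$ and a residue $Z\subseteq\Rh$ of type $J\cup J'$ such that $O$ is a finite index subgroup of $G_Z$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:precise}: first observations}

For a chamber $c$, let $T(c)$ be the set of $s\in S$ such that the $s$-panel of $c$ is homogeneous. The function $T$ is constant on $O$-orbits. By induction along galleries, it follows that $R_I(c)$ is homogeneous if and only if $I\subseteq T(c)$.

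Let $\Delta'$ be the building of type $J^\perp$ formed by the $J$-residues of $\Rh$, as in (B3).

\begin{lemma}\label{lem:first}
Let $c\in\Rh$ and $R'=R_J(c)$.
\begin{enumerate}[\rm(i)]
\item $O\cap G_{R'}$ has finite index in $G_{R'}$.
\item $R'$ is homogeneous, and so is $\Delta_w(c)$ for every $K$-reduced $w$.
\item $T(c)\subseteq K$, and $T(c)\cap J^\perp$ is spherical.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is homogeneous, $G_R=(O\cap G_R)G_x$ for $x\in R$. Hence $O\cap G_R$ has finite index $n(x)$ in $G_R$. The groups $G_R$ and $G_{R'}$ are chamber stabilisers for the action of $G_{\Rh}$ on the locally finite building $\Delta'$, so they are commensurable. This proves (i), and (ii) follows by Proposition~\ref{prop:hom}.

By (ii) we have $J\subseteq T(c)$. The union of the non-spherical components of $T(c)$ therefore contains $J$. It is the type of a homogeneous residue, so it equals $J$ by maximality. The remaining components are spherical and commute with $J$, which gives (iii).
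\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}: $O$ stabilises $\Rh$}

Let $g\in O$. Choose $c\in\Rh$ and $z\in g\Rh$ at minimal distance, and put $w=\delta(c,z)$. By minimality, both $w$ and $w\inv$ are $K$-reduced.

Suppose that $w\neq1$, and let $c,c',\dots,z$ be a minimal gallery. Its first panel $\sigma$ has a type $s\notin K$. We have
\[
\sigma\setminus\{c\}=\Delta_s(c)
\qquad\text{and}\qquad
\sigma\setminus\{c'\}\subseteq\Delta_{w\inv}(z)=g\,\Delta_{w\inv}(g\inv z).
\]
Both sets are homogeneous by Lemma~\ref{lem:first}(ii). So $s\in T(c)$ by (B5), contrary to Lemma~\ref{lem:first}(iii). Hence $w=1$ and $g\Rh=\Rh$.

\subsection{Proof of Theorem~\ref{thm:precise}: conclusion}\label{sec:end}

The group $O$ now acts on $\Delta'$. We claim that the orbit of $R$ is finite. Fix $c\in R$, and let $\lambda$ be the largest length of an element of a finite subgroup $W_I$, $I\subseteq S$.

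Let $g\in O$. By (B3), the residue $gR$ contains a chamber $y\in R_{J^\perp}(c)$. As $gR$ is homogeneous, $y\in Oc$, and so $n(y)=n(c)$. Take a minimal gallery from $c$ to $y$; its type is a word in $J^\perp$. By Lemma~\ref{lem:count}, it crosses fewer than $2n(c)$ non-homogeneous panels. Cut it at these panels. Each remaining piece lies in the $O$-orbit of its first chamber $x$, so its type is a reduced word in $T(x)\cap J^\perp$. By Lemma~\ref{lem:first}(iii), the piece has length at most $\lambda$. Therefore
\[
\dist(c,y)\leq2n(c)(\lambda+1).
\]
Thus every $gR$ meets a fixed finite ball, and the claim follows.

By (B4), $O$ stabilises a residue of $\Delta'$ of some spherical type $J'\subseteq J^\perp$. This is a finite set of $J$-residues, whose union is a $(J\cup J')$-residue $Z\subseteq\Rh$. If $R'$ is one of them, then $G_{R'}$ has finite index in $G_Z$. By Lemma~\ref{lem:first}(i), so does $O$. \qed

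\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is contained in Theorem~\ref{thm:precise}. For the second, fix a chamber $c$. Let $X$ be a residue stabilised by $O$, and let $y$ be its chamber nearest to $c$. Then $O\cap G_c$ fixes $y$, so by (B2)
\[
2^{\dist(c,y)}\leq[G_c:G_c\cap G_y]\leq n(c).
\]
Hence $X$ meets a fixed finite ball, which leaves finitely many possibilities.
\end{proof}

The proof of Theorem~\ref{thm:KM} is now complete.

\begin{proof}[Proof of Corollary~\ref{cor:noeth}]
The stabiliser of $R_I(c)$ is generated by $G_c$ and the stabilisers of the $s$-panels of $c$, for $s\in I$. These groups are compact. By Theorem~\ref{thm:main}, every open subgroup is therefore compactly generated. A compact generating set for the union of an ascending chain of open subgroups lies in one term of the chain, which must then be the whole union.
\end{proof}

\subsection{On Levi factors and unipotent radicals}

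We finish by deriving the refinement of Theorem~\ref{thm:KM} obtained in \cite{CM}. Let $G$ be the completion, in the positive building topology, of a Kac--Moody group over a finite field. Let $C_0$ be the fundamental chamber, $B=G_{C_0}$, and let $P_I$ be the stabiliser of $R_I(C_0)$. Let $(U_\alpha)_{\alpha\in\Phi}$ be the root groups. Each $u\in W_I$ has a representative in $P_I$ that conjugates $U_\alpha$ onto $U_{u\alpha}$ for all $\alpha$.

Let $L_I^+$ be the closed subgroup generated by the $U_\alpha$ with $\alpha\in\Phi_I$. The unipotent radical $U_I$ is the smallest closed normal subgroup of $B$ containing the $U_\alpha$ with $\alpha\in\Phi^+\setminus\Phi_I$. As in \cite{CM}, we use property (FPRS), due to Caprace and R\'emy \cite[Proposition~4]{CR}: \emph{every identity neighbourhood of $G$ contains $U_\alpha$ for all but finitely many $\alpha\in\Phi^+$.} This property played no role above.

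\begin{thm}\label{thm:KMrefined}
Let $O\leq G$ be open.
\begin{enumerate}[\rm(i)]
\item Among the types of residues stabilised by a finite index subgroup of $O$ there is a smallest one, $J$, and it is essential.
\item There are $g\in G$ and a spherical subset $J'\subseteq J^\perp$ such that
\[
L_J^+\cdot U_{J\cup J^\perp}\leq gOg\inv\leq P_{J\cup J'},
\]
and the second inclusion has finite index.
\item Only finitely many subgroups contain $gOg\inv$ with finite index. Each of them lies in a $P_{J\cup J^\perp}$-conjugate of $P_{J\cup J''}$, for some spherical $J''\subseteq J^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $J$, $K$, $R$, $\Rh$ and $Z$ be as in Theorem~\ref{thm:precise}. After conjugating $O$, we may assume that $C_0\in Z$, and we take $g=1$.

(i) The $O$-orbit of $R$ is finite, so a finite index subgroup of $O$ stabilises $R$. Conversely, let a finite index subgroup $O'\leq O$ stabilise a residue $X$. Choose $c\in\Rh$ and $y\in X$ at minimal distance, so that $w=\delta(c,y)$ is $K$-reduced. By Lemma~\ref{lem:first}(i) and Proposition~\ref{prop:hom}, both $\Delta_w(c)$ and $R_J(c)$ are $O'$-homogeneous. Thus $\Delta_w(c)\subseteq X$, and (B2) forces $w=1$. Then $R_J(c)\subseteq O'c\subseteq X$, so the type of $X$ contains $J$.

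(ii) Only the first inclusion remains to be shown. By Lemma~\ref{lem:first}(i), $O$ contains an open normal subgroup $M$ of $P_J$. Let $\alpha$ belong to $\Phi_J$ or to $\Phi^+\setminus\Phi_K$. Its $W_J$-orbit is infinite by Lemma~\ref{lem:orbit}. In the first case this orbit is stable under change of sign, and in the second it lies in $\Phi^+$. Either way it contains infinitely many positive roots. By (FPRS), $U_{u\alpha}\leq M$ for some $u\in W_J$, and so $U_\alpha\leq M$ by normality. As $M$ is closed and normalised by $B$, it contains $L_J^+$ and $U_K$.

(iii) Let $Q$ contain $O$ with finite index. If a residue $X$ of essential type is $Q$-homogeneous, then $Q\cap G_X$, and hence $O\cap G_X$, has finite index in $G_X$. So $X$ is $O$-homogeneous by Proposition~\ref{prop:hom}. Theorem~\ref{thm:precise} thus applies to $Q$ with the same $J$ and $R$. It shows that $Q$ has finite index in $G_Y$, for a residue $Y\subseteq\Rh=R_K(C_0)$ of type $J\cup J''$ with $J''\subseteq J^\perp$ spherical. By Theorem~\ref{thm:main} there are finitely many possible $Y$. For each of them $[G_Y:O]$ is finite, so there are finitely many possible $Q$.
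\end{proof}

\begin{rem}
In the arXiv version of \cite[Theorem~3.3]{CM}, the inclusion in (iii) is stated without conjugation. The conjugation cannot be omitted. Suppose that $W$ is infinite, and let $O=G_x\cap G_y$ with $\dist(x,y)>2\lambda$, so that $J=\varnothing$. For any $g$, one of the chambers $gx$, $gy$ lies in no spherical residue through $C_0$. Its stabiliser contains $gOg\inv$ with finite index, but lies in no $P_{J''}$ with $J''$ spherical. This does not affect Theorem~\ref{thm:KM}.
\end{rem}

\end{document}
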